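\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ani}{an}

\begin{document}

\title[Excellence and Witt kernels by elimination]{Excellence and Witt kernels
for extensions of exponent one: a proof by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K/F$ be an extension of fields of characteristic $2$ with
$K^2\subseteq F$. Hoffmann proved that $K/F$ is excellent for quadratic
forms, singular ones included, and determined the kernel of
$W_q(F)\to W_q(K)$. We give a short proof of both results. A single change of
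variables, which involves its parameter $s\in K$ only through $s^2$ in the new
coefficients, clears the coordinates of an isotropic vector one at a time
until the vector is defined over $F$.
\end{abstract}

\maketitle

\section{Introduction}
All fields in this note have characteristic $2$. For a field extension $K/F$,
let $W_q(K/F)$ be the kernel of the scalar extension map $W_q(F)\to W_q(K)$ on
Witt groups of nonsingular quadratic forms. If
$K=F(\sqrt{a_1},\ldots,\sqrt{a_n})$ with $a_i\in F^*$, then
\begin{equation}\label{multi}
W_q(K/F)=\sum_{i=1}^n\qf{1,a_i}_b\otimes W_q(F)\ .
\end{equation}
After partial results by Mammone and Moresi \cite{MM}, this formula was given
by Laghribi \cite{L}, and its proof was completed by Aravire and Laghribi
\cite{AL}. Their argument passes through differential forms and Kato's theorem
\cite{K}, as does Sobiech's later treatment of extensions of higher exponent
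\cite{S}.

Hoffmann \cite{H} found an elementary proof which gives more. Call $K/F$
\emph{excellent} for quadratic forms if, for each quadratic form $q$ over $F$,
singular or not, the anisotropic part of $q_K$ is extended from $F$. His
result, in which $[K:F]$ may be infinite, reads as follows.

\begin{mainthm}[Hoffmann]
Suppose that $K^2\subseteq F\subseteq K$. Then
\begin{enumerate}
\item[(i)] $K/F$ is excellent for quadratic forms;
\item[(ii)] $W_q(K/F)=\sum_{t\in K^{*2}}\qf{1,t}_b\otimes W_q(F)$.
\end{enumerate}
\end{mainthm}

The proof in \cite[Th.~3.4]{H} is the simplest earlier one that we know of.
It normalizes an isotropic vector of $q_K$ by two rounds of rescaling and
merging binary summands, passing to subforms until at most two such summands
remain. It then treats four cases, three of which need their own family of
correcting forms.

Our aim is to replace all of these reductions and cases by one operation. For
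$s\in K$, there is an isometry over $K$
$$[a,b]\perp[c,d]\ \longrightarrow\ [a,b+s^2c]\perp[c,d+s^2a]$$
which adds $s$ times the second coordinate to the third. If the coefficients
on the left lie in $F$, so do those on the right. We can therefore carry out
Gaussian elimination on a vector over $K$ while the form stays defined over
$F$. One pivot suffices, and the coordinates in the radical are cleared in the
same way as the others.

The plan of altering $q$ by elements of the expected kernel until it becomes
isotropic over $F$ is Hoffmann's. We also take from \cite{H} the observation
that $ax^2+x+b=0$, with $a,b\in F$ and $x\in K$, forces $x\in F$, and the Witt
relation underlying \eqref{move2} below. The isometry itself is a classical
change of symplectic basis; for the use of such changes over a fixed field, see
Chapman's account \cite{C} of Revoy's chain equivalence theorem. What we add is
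the elimination with parameters in $K$.

Section 2 fixes notation, and Section 3 contains the entire proof, including
the refined statement \cite[Th.~3.4]{H}. In Section 4, which the proof does not
use, we deduce \eqref{multi} and give explicit formulas for both parts of the
theorem.

\section{Terminology and basic relations}
General references are \cite{EKM} and \cite[\S 2]{HL}. We write $[a,b]$ for
the quadratic form $ax^2+xy+by^2$, and $\qf{c_1,\ldots,c_\ell}$ for
$\sum c_ju_j^2$. Every quadratic form over $F$ can be written as
\begin{equation}\label{shape}
q\cong q_r\perp q_s\ ,\quad q_r=[a_1,b_1]\perp\ldots\perp[a_n,b_n]\ ,\quad
q_s=\qf{c_1,\ldots,c_\ell}\ .
\end{equation}
The space underlying $q_s$ is the radical of the polar form
$B(v,w)=q(v+w)+q(v)+q(w)$. The form $q$ is \emph{nonsingular} if $\ell=0$ and
\emph{totally singular} if $n=0$. An \emph{isotropic vector} is a vector
$v\neq0$ with $q(v)=0$. If $[a,b]$ has one, then it is isometric to the
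hyperbolic plane $\HH=[0,0]$.

By Witt decomposition, $q\cong(k\times\HH)\perp q_{\ani}\perp\qf{0,\ldots,0}$
with $q_{\ani}$ anisotropic and unique up to isometry. We write $q\sim q'$ if
$q_{\ani}\cong q'_{\ani}$. This relation respects orthogonal sums, and the
classes of nonsingular forms make up the group $W_q(F)$. For $t\in F^*$, the
product of the bilinear form $\qf{1,t}_b$ with a quadratic form $\phi$ is
$\qf{1,t}_b\otimes\phi=\phi\perp t\phi$.

Besides $[a,b]\cong[b,a]$, we need three standard relations:
\begin{align}
[a,b]\perp[a,d]&\sim[a,b+d]\ ,\label{add}\\
[c,d]\perp\qf{c}&\sim\qf{c}\ ,\label{absorb}\\
t[a,tc]&\cong[ta,c]\qquad(t\in F^*)\ .\label{scale}
\end{align}
To check them, write the left hand sides in the variables $x,y,u,w$, in this
order. The first is $[a,b+d]\perp[0,d]$ in the variables $x+u,y,u,y+w$. The
second is $[0,d]\perp\qf{c}$ in the variables $x,y,x+u$. The third is $[ta,c]$
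in the variables $x,ty$. Finally, $[0,d]\cong\HH$.

\section{Excellence and the Witt kernel in exponent one}
From now on, $K^2\subseteq F\subseteq K$. Put
$$J=\sum_{t\in K^{*2}}\qf{1,t}_b\otimes W_q(F)\ .$$
We have $J\subseteq W_q(K/F)$: for $t\in K^{*2}$ and nonsingular $\phi$, the
form $\phi\perp t\phi$ becomes $\phi_K\perp\phi_K$ over $K$, which is
hyperbolic by \eqref{add}.

For quadratic forms $q,q'$ over $F$, write $q\approx q'$ if $q_K\cong q'_K$ and
$q\perp\psi\sim q'$ for some nonsingular form $\psi$ with class in $J$. This
relation holds between isometric forms, is transitive, and respects orthogonal
sums.

\begin{lem}\label{move}
Let $a,b,c,d\in F$, $s\in K$ and $t=s^2$. Then
\begin{align}
[a,b]\perp[c,d]&\approx[a,b+tc]\perp[c,d+ta]\ ,\label{move1}\\
[a,b]\perp\qf{c}&\approx[a,b+tc]\perp\qf{c}\ .\label{move2}
\end{align}
An isometry over $K$ from left to right is given in \eqref{move1} by
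$$(x,y,u,w)\longmapsto(x+sw,\ y,\ u+sy,\ w)\ ,$$
and in \eqref{move2} by its restriction to $w=0$.
\end{lem}

\begin{proof}
With $\delta=taw^2+syw+tcy^2$, we have
\begin{align*}
a(x+sw)^2+(x+sw)y+(b+tc)y^2&=ax^2+xy+by^2+\delta\ ,\\
c(u+sy)^2+(u+sy)w+(d+ta)w^2&=cu^2+uw+dw^2+\delta\ .
\end{align*}
Adding the two lines shows that the map, which is its own inverse, is an
isometry. For the Witt equivalences we may assume $t\neq0$. By \eqref{scale},
$$\psi:=[a,tc]\perp[c,ta]\cong\qf{1,t}_b\otimes[a,tc]$$
has its class in $J$. By \eqref{add} and \eqref{absorb}, adding $\psi$ to
either left hand side gives a form Witt equivalent to the corresponding right
hand side.
\end{proof}

We now prove the Main Theorem in its refined form.

\begin{thm}\label{refined}
Let $q=q_r\perp q_s$ be a quadratic form over $F$ as in \eqref{shape}. There
are an integer $k\geq0$, a nonsingular form $q_r'$ over $F$, and a form $q_s'$
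obtained by deleting entries of $q_s$, such that
$$q\approx(k\times\HH)\perp q_r'\perp q_s\qquad\text{and}\qquad
(q_K)_{\ani}\cong(q_r'\perp q_s')_K\ .$$
Consequently, $K/F$ is excellent and $W_q(K/F)=J$.
\end{thm}

\begin{proof}
Suppose that $q_K$ has an isotropic vector $v$ outside the radical. Then $v$
has a nonzero coordinate in some binary summand. After reordering summands and
variables and scaling $v$, we may assume that the first summand is $[a,b]$ and
that $v=(x,1,\ldots)$.

Let $u$ be any coordinate of $v$ other than the first two. It belongs to a
summand $\qf{c}$ or $[c,d]$, which we write with $u$ in the first position.
Apply Lemma \ref{move} to $[a,b]$ and this summand, with $s=u$. This replaces
$u$ by $u+s\cdot1=0$, alters no other coordinate except $x$, and leaves $q_s$
unchanged. Doing so for each $u$ in turn, we obtain
$$q\approx[a,b']\perp\phi\perp q_s\ ,$$
where $b'\in F$, the form $\phi$ is nonsingular over $F$, and $v$ has become
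$(x',1,0,\ldots,0)$. This vector is still isotropic, so
$$x'=ax'^2+b'\in F\ .$$
Thus $[a,b']\cong\HH$ over $F$.

Repeat the procedure with $\phi\perp q_s$. As the dimension drops each time, we
arrive at $q\approx(k\times\HH)\perp q_r'\perp q_s$, where every isotropic
vector of $(q_r'\perp q_s)_K$ lies in the radical. Let $q_s'$ consist of a
maximal $K^2$-linearly independent family of entries of $q_s$. Then $(q_s')_K$
is anisotropic and $(q_s)_K\cong(q_s')_K\perp\qf{0,\ldots,0}$. Hence
$(q_r'\perp q_s')_K$ is anisotropic, and it is the anisotropic part of $q_K$.
In particular, $K/F$ is excellent.

Finally, if $q$ is nonsingular and $q_K$ is hyperbolic, then $\dim q_r'=0$. So
$q\approx k\times\HH$, and the class of $q$ lies in $J$.
\end{proof}

\section{Some consequences and remarks}
We first recover \eqref{multi}, for any set of square roots generating $K$.
Compare the two derivations in \cite[\S 4]{H}.

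\begin{coro}
If $K=F(\sqrt{t}\mid t\in T)$ with $T\subseteq F^*$, then
$$W_q(K/F)=\sum_{t\in T}\qf{1,t}_b\otimes W_q(F)\ .$$
\end{coro}

\begin{proof}
Denote the right hand side by $J_T$; it is contained in $J$. Let $R$ be the set
of $t\in F$ such that $[ta,c]\equiv[a,tc]\bmod J_T$ for all $a,c\in F$. It is
closed under products by its definition and under sums by \eqref{add}. By
\eqref{scale}, it contains $T$ and $F^2$. Hence $R\supseteq F^2[T]=K^2$, and
\eqref{scale} now gives $J\subseteq J_T$.
\end{proof}

\begin{remark}
If only excellence is wanted, the elimination can be replaced by one formula.
Let $V$ be the space of $q$, and let $v\in V_K$ be an isotropic vector outside
the radical. After scaling $v$, there are $e,f\in V$ with $B(e,v)=B(e,f)=1$. Put
$W=\{e,f\}^\perp\subseteq V$. The map $w\mapsto w+B(v,w)e$ sends $W_K$
bijectively onto the orthogonal complement of the hyperbolic plane $Ke+Kv$.
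Therefore
$$q_K\cong\HH\perp q'_K\ ,\qquad q'(w)=q(w)+q(e)B(v,w)^2\quad(w\in W)\ ,$$
and $q'$ is a quadratic form over $F$ because $K^2\subseteq F$.
\end{remark}

There is a closed formula for the Witt kernel as well. It bounds the number of
generators needed, independently of $K$. For $n=2$, compare
\cite[Prop.~4.2]{H2}.

\begin{prop}
Let $q=[a_1,b_1]\perp\ldots\perp[a_n,b_n]$ be a form over $F$ with $q_K$
hyperbolic. Then there are $t_{ij}\in K^2$ such that, in $W_q(F)$,
$$q=\sum_{i<j,\ t_{ij}\neq0}\qf{1,t_{ij}}_b\otimes[a_i,t_{ij}a_j]\ .$$
\end{prop}

\begin{proof}
Let $e_i,f_i$ be the given basis of $[a_i,b_i]$, and let
$L=\sum Ke_i\subseteq V_K$. A standard construction gives a complement $M$ of
$L$ on which $q_K$ vanishes. Write $V_K=U\oplus U'$ with $q_K$ zero on $U$ and
on $U'$, choose $U_0$ with $U=(L\cap U)\oplus U_0$, and put
$M=U_0\oplus(U'\cap U_0^\perp)$. Then $\dim M=n$ and $q_K(M)=0$. A vector of
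$L\cap M$ is orthogonal to $L\cap U$ and to $U_0$, so it lies in $U^\perp=U$,
hence in $L\cap U_0=0$.

Thus $M$ has a basis $m_i=f_i+\sum_js_{ij}e_j$ with $s_{ij}\in K$. The
equations $B(m_i,m_j)=0$ and $q_K(m_i)=0$ say that
$$s_{ij}=s_{ji}\ ,\qquad b_i=s_{ii}+\sum_js_{ij}^2a_j\ .$$
So $s_{ii}\in F$, and $[a_i,s_{ii}+s_{ii}^2a_i]$ is hyperbolic over $F$, having
the isotropic vector $(s_{ii},1)$. With $t_{ij}=s_{ij}^2$, relation \eqref{add}
gives
$$q=\sum_{i<j}\bigl([a_i,t_{ij}a_j]+[a_j,t_{ij}a_i]\bigr)$$
in $W_q(F)$. The terms with $t_{ij}=0$ vanish, and \eqref{scale} puts the others
in the stated form.
\end{proof}

\end{document}
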